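\documentclass[aps,prc,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Multiple emission of charged light mesons by (anti)protons and the one-half law for charge exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasi-real emission of light mesons ($\pi$, $\rho$) by an (anti)proton beam is extended to any number of charged and neutral mesons. Recoil is neglected, as in the Poisson approximation, but all interference terms and virtual corrections on the nucleon line are kept. The charge-exchange probability $Q$ is bounded in terms of the one-meson Born probability $W$, for every coupling and every energy spectrum. For pions it is proved that $|Q-1/2|\le\frac14[\ln W/(W-2)]^{1/2}$ when $W>2$. A similar bound holds for the mean charge transfer when the $\Delta$ isobar is included. For $\rho$-mesons with Dirac coupling $Q<1/2$, and the optimal limits at large $W$ are $1/3$ and $1/2$. The mean multiplicity is at least $3(W-Q)$, whereas the Poisson law gives $W$.
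\end{abstract}
\maketitle

\section{Introduction}

In a charge-exchange (CE) reaction a fast proton leaves its charge to the produced mesons and goes on as a neutron. Such events are frequent. According to the data quoted in Ref.~\cite{KKT}, they make up between 40\% and one half of inelastic $pp$ collisions.

Kuraev, Kokoulina and Tomasi-Gustafsson \cite{KKT} described CE by adapting the quasi-real electron (QRE) method \cite{BFK}. Their cross section is the product of a nucleon-target cross section and the probability to emit a meson along the beam. This probability can exceed unity, and they restored unitarity with the Poisson law of soft photons. They pointed out that this law cannot hold for charged mesons, which they kept at lowest order. A single emission vertex is also the basis of meson cloud calculations \cite{HSS} and of recent work on proton bremsstrahlung \cite{FR} and soft hadron production \cite{Chvala}.

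The difficulty at higher orders is that the vertices do not commute. Coherent states projected on isospin \cite{HS,BSS} do not take this into account, and in the chiral soft-pion limit the effect is cancelled by nonlinear couplings \cite{Weinberg,Andreev}. With the linear vertices of Ref.~\cite{KKT} and no recoil, the problem is that of a static source \cite{CL,HT}. For it one knows sum rules \cite{CF} and the strong-coupling limit at fixed form factor \cite{PD,HT}. The closest rigorous results known to us are those of Dodd, Thomas and Alvarez-Estrada \cite{DTA}. They bound the $n$-pion probability and the mean multiplicity by $P_n\le\Lambda^n/n!$ and $\av N\le\Lambda$, where $\Lambda$ is the one-meson Born probability with the bare coupling.

In this work we treat charged and neutral emission to all orders. Let $Q$ be the CE probability, and let $W$ be the Born probability with the physical coupling, summed over the meson charges. For pions we prove the one-half law
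\be
\left|Q-\frac12\right|\le\frac14\sqrt{\frac{\ln W}{W-2}}\qquad (W>2).
\label{eq:half}
\ee
For $\rho$-mesons we prove
\be
\frac12-\frac16\sqrt{\frac{W}{W-1}}\le Q\le\frac{2\Lambda}{3+4\Lambda}<\frac12,
\label{eq:rho}
\ee
where the lower bound requires $W>1$. In both cases
\be
3(W-Q)\le\av N\le\frac{\Lambda}{3}+\frac D2,\qquad P_n\le P_0\frac{\Lambda^n}{n!},
\label{eq:mult}
\ee
with $D=3$ for $\rho$ and $D=9$ for $\pi$. The upper bounds in Eq.~(\ref{eq:mult}) improve those of Ref.~\cite{DTA}, the first by a factor of three at large $\Lambda$ and the second by the factor $P_0$.

Equation (\ref{eq:half}) is the main result. It involves neither the bare coupling nor the shape of the spectrum. Isospin symmetry alone would allow any $Q\le2/3$. The picture of a charge randomized by successive emissions is not a valid argument either: it would also give $1/2$ for $\rho$-mesons, where interference can lower the limit to $1/3$.

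Section A fixes the formalism, and Section B turns the sum of all diagrams into an average with positive weights. Multiplicities are treated in Section C, $\rho$-mesons in Section D, pions in Section E and the $\Delta$ isobar in Section F. Two technical points are proved in the Appendix.

\subsection{Quasi-real nucleon kinematics with multiple meson emission}

Consider a proton of mass $M$ and momentum $p$ which emits mesons of mass $m$ before it hits a target $T$. The antiproton case follows by charge conjugation. After $j$ emissions the denominator of the nucleon propagator is
\be
M^2-(p-k_1-\dots-k_j)^2=2M(\omega_1+\dots+\omega_j)-2\sum_{i<l}k_ik_l,\qquad
\omega=\frac{2pk-m^2}{2M}.
\ee
We drop the products $k_ik_l$ and the change of the nucleon momentum in the vertices. For photons this approximation gives the Poisson law. The phase space is restricted to $0<\omega_{min}\le\omega\le\omega_{max}<\infty$.

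Each vertex is then a function $f(k)\ge0$ times one of $D$ matrices $S_\lambda$ of size $d\times d$. Phases are absorbed in the meson states. There are two cases.

For $\rho$-mesons the Dirac vertex reduces to $2(\varepsilon p)\tau_a$. Thus $S_\lambda=\tau_a$, $D=3$ and $d=2$. The label $k$ includes the polarization, and any angular cut is allowed.

For pions the vertex is proportional to $(\vec\sigma\vec k)\tau_a$ in the rest frame of the proton. We take the cuts and the form factor to depend on $pk$ only. At high beam energy such a cut confines the pions to a narrow cone. Only $p$-waves are emitted, so that $S_\lambda=\sigma_i\tau_a$, $D=9$ and $d=4$.

The diagrams with all orderings of real and virtual mesons are the perturbation series for the physical nucleon $\Psi_\mu$ of the Hamiltonian
\be
H=\sum_\lambda\int dk\left\{\omega\,a^\dagger_\lambda(k)a_\lambda(k)
-f(k)S_\lambda\,[a_\lambda(k)+a^\dagger_\lambda(k)]\right\},\qquad \int dk\,f^2<\infty.
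\label{eq:H}
\ee
Let $\Omega_\mu$, $\mu=1,\dots,d$, be the nucleon states without mesons. We define $\Psi_\mu$ as the limit of the normalized vector $e^{-LH}\Omega_\mu$ for $L\to\infty$, and call its energy $E$. The limit exists at every coupling (see the Appendix). Averages $\av{\cdot}$ refer to a proton $\Psi$, with spin up in the pion case.

As in Ref.~\cite{KKT}, the cross section is taken in the factorized form
\be
d\sigma^{pT\to h_1\dots h_nX}(s)=\sigma^{N'T\to X}(\bar xs)\,dP_n(h_1,\dots,h_n),
\qquad \bar x=1-\sum_jx_j.
\label{eq:cs}
\ee
Here $x_j$ are the energy fractions of the mesons, and $dP_n$ is the squared $n$-meson component of $\Psi$. The quasi-real nucleon $N'$ is a proton if the total meson charge is 0 and a neutron if it is 1. The probability of the second case is
\be
Q=\av{N_+-N_-}=\tfrac12\left(1-\av{\tau_3}\right),
\ee
where $N_\pm$ count the charged mesons.

By symmetry $\langle\Psi_\nu|S_\lambda|\Psi_\mu\rangle=r\,(S_\lambda)_{\nu\mu}$, where $r$ is the ratio of the physical to the bare coupling. The two Born probabilities are
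\be
\Lambda=Dw,\qquad W=r^2\Lambda,\qquad w=\int dk\,\frac{f^2}{\omega^2}.
\ee
No further approximation is made below.

\subsection{Summation of the emission diagrams}

Let us expand $\langle\Omega_\nu|e^{-LH}|\Omega_\mu\rangle=Z(L)\delta_{\nu\mu}$ in the coupling. By Wick's theorem each term is a set of chords on a time interval of length $L$. A chord joining the times $s<t$ carries the factor $K(t-s)\sum_\lambda S_\lambda\otimes S_\lambda$, with
\be
K(t)=\int dk\,f^2e^{-\omega|t|}\ge0.
\ee
Cut the nucleon line at $s$ and $t$. Call $\mu,\mu'$ the indices just before and after $s$, and $\nu,\nu'$ those at $t$. The four ends can be joined in three ways:
\be
I=\delta_{\mu\mu'}\delta_{\nu\nu'},\qquad
X=\delta_{\mu\nu'}\delta_{\nu\mu'},\qquad
Y=\delta_{\mu\nu}\delta_{\mu'\nu'}.
\ee
The completeness relations read
\be
\sum_a\tau_a\otimes\tau_a=2X-I,\qquad
\sum_{i,a}\sigma_i\tau_a\otimes\sigma_i\tau_a=2(I+X+Y)-3I.
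\label{eq:fierz}
\ee
The second one holds in a suitable basis. Complex conjugation followed by $\sigma_2\tau_2$ is an antiunitary map with square $+1$, and we take an orthonormal basis fixed by it. In this basis $\sigma_i$ and $\tau_a$ are antisymmetric, while the nine $\sigma_i\tau_a$ are real and symmetric. With the unit matrix, the latter form an orthogonal basis of the symmetric matrices. The sum of $S\otimes S$ over all ten is therefore $2(X+Y)$.

The last terms in Eq.~(\ref{eq:fierz}), $-I$ and $-3I$, exponentiate to a numerical factor which cancels in all ratios. The remaining terms are positive. They describe a Poisson gas of chords with density $2K(t-s)\,ds\,dt$ for each allowed type. The allowed types are $X$ for $\rho$-mesons, and $I$, $X$, $Y$ for pions.

A configuration of chords reconnects the nucleon line into one open path $\Gamma$, going from the initial to the final end, and $l$ closed loops. The index sums give a factor $d^{\,l}$. The series converges because $l$ does not exceed the number of chords. We write $\EE$ for the normalized average over the Poisson gas with the weight $d^{\,l}$. This construction adapts the loop representations of quantum spin systems \cite{Toth,AN,Ueltschi}. Positive expansions in retarded interactions are also used to simulate spin-boson models \cite{Weber}.

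If matrices $O_j$ are inserted in the evolution at times $u_j$, the same expansion gives
\be
\langle\Omega_\nu|{\cal T}\Big[e^{-LH}\prod_jO_j(u_j)\Big]|\Omega_\mu\rangle
=Z(L)\,\EE\Big[\Big(\prod_{\Gamma}O\Big)_{\nu\mu}\prod_{\rm loops}\frac1d\,{\rm Tr}\prod_{\rm loop}O\Big].
\label{eq:loop}
\ee
The matrices are ordered along each curve, and they are transposed where the curve runs backward in time. In particular, for unitary $O_j$ the matrix (\ref{eq:loop}) has norm at most $Z(L)$.

For one insertion, far from both ends of the interval, we obtain
\be
\langle\Psi_\nu|O|\Psi_\mu\rangle=F\,O_{\nu\mu}+B\,O_{\mu\nu}+\frac Cd\,\delta_{\nu\mu}{\rm Tr}\,O,
\qquad F+B+C=1.
\label{eq:one}
\ee
Here $F$ and $B$ are the limiting probabilities that $\Gamma$ runs forward or backward through a given point, and $C$ is the probability that the point is on a closed loop. For $\rho$-mesons no curve runs backward, so $B=0$. In both cases
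\be
r=F+B,\qquad 1-2Q=F-B.
\label{eq:FB}
\ee

\subsection{Multiplicity distributions}

Using $[a_\lambda(k),H]=\omega a_\lambda(k)-fS_\lambda$ repeatedly, we find
\be
\prod_{j=1}^na_{\lambda_j}(k_j)\,e^{-LH}\Omega_\mu
=\int_{[0,L]^n}\prod_j dt_j\,f(k_j)e^{-\omega_jt_j}\;
{\cal T}\Big[e^{-LH}\prod_jS_{\lambda_j}(L-t_j)\Big]\Omega_\mu .
\label{eq:pulln}
\ee
The $S_\lambda$ are unitary. By Eq.~(\ref{eq:loop}), the part of this vector without mesons has norm at most $Z(L)\prod_jf(k_j)/\omega_j$. We square, sum over the $\lambda_j$ and normalize. For each $L$, and hence in the limit,
\be
dP_n\le\frac{P_0}{n!}\prod_{j=1}^nD\,\frac{f^2(k_j)}{\omega_j^2}\,dk_j,\qquad P_0\ge e^{-\Lambda}.
\label{eq:excl}
\ee
The second inequality follows from the first and $\sum_nP_n=1$. This proves the last bound in Eq.~(\ref{eq:mult}), also in differential form.

For $n=1$ the limit of Eq.~(\ref{eq:pulln}) is the identity on which the static sum rules are based \cite{CF,HT}:
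\be
a_\lambda(k)\Psi=f(k)\,(H-E+\omega)^{-1}S_\lambda\Psi .
\label{eq:pull}
\ee
Only energies $H\ge E$ contribute to it (see the Appendix).

Split these vectors into parts of isospin $1/2$ and $3/2$. Let $n_1$ and $n_3$ be their squared norms, summed over $\lambda$ and $k$. The Clebsch-Gordan coefficients give
\be
\av N=n_1+n_3,\qquad \av{N_+}=\tfrac23n_1+\tfrac16n_3,\qquad \av{N_-}=\tfrac12n_3 .
\label{eq:CG}
\ee
Hence $3Q=2n_1-n_3$ and $\av N=3(n_1-Q)$. The projection of the vector (\ref{eq:pull}) on the physical nucleon states is $r(f/\omega)S_\lambda$, so that $n_1\ge W$. This proves $\av N\ge3(W-Q)$.

For the upper bound, Eq.~(\ref{eq:pull}) gives $\omega\|a_\lambda\Psi\|^2\le f\langle a_\lambda\Psi|S_\lambda\Psi\rangle$. Introduce the normalized modes and their fields,
\[
b_\lambda=w^{-1/2}\int dk\,\frac f\omega\,a_\lambda(k),\qquad \phi_\lambda=b_\lambda+b_\lambda^\dagger .
\]
Summing the inequality over $\lambda$ and $k$ we get $\av N\le\frac12\sqrt w\,\av{S\cdot\phi}$. The matrix $S\cdot\phi$ is traceless, and the trace of its square is $d|\phi|^2$. Its squared eigenvalues are therefore at most $(d-1)|\phi|^2=(D/3)|\phi|^2$. Moreover $|\phi|^2\le4N+2D$. Thus
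\be
\av N^2\le\frac\Lambda3\left(\av N+\frac D2\right),
\label{eq:Nup}
\ee
which implies $\av N\le\Lambda/3+D/2$ and completes the proof of Eq.~(\ref{eq:mult}). Comparing the two bounds on $\av N$, with $\Lambda=W/r^2$, we obtain
\be
9r^2\left(W-Q-\frac D6\right)\le W .
\label{eq:r}
\ee

We also need two direct bounds on $Q$. The operator $N_+-N_-$ equals $i\int dk\,(a_2^\dagger a_1-a_1^\dagger a_2)$, summed over the $D/3$ spin labels, where 1 and 2 are isospin indices. By Eq.~(\ref{eq:pull}),
\[
\langle a_1\Psi|a_2\Psi\rangle=f^2\int_0^\infty dt\,t\,e^{-\omega t}\av{S_1e^{-t(H-E)}S_2}.
\]
Since ${\rm Tr}\,S_1={\rm Tr}\,S_1S_2=0$, a configuration contributes to Eq.~(\ref{eq:loop}) only if $S_1$ lies on $\Gamma$. The last average is thus at most $F+B=r$ in modulus, and $Q\le\frac23\Lambda r$.

For a negative meson the isospin matrix in Eq.~(\ref{eq:pull}) is $(\tau_1+i\tau_2)/\sqrt2$, which acts only on the neutron component of $\Psi$. Hence $\av{N_-}\le\frac23\Lambda Q$. From Eq.~(\ref{eq:CG}) we have $Q=\frac23(n_1-\av{N_-})$, with $n_1\ge W$. Altogether
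\be
\frac{6W}{9+4\Lambda}\le Q\le\frac23\,\Lambda r=\frac23\sqrt{W\Lambda}.
\label{eq:flow}
\ee
At weak coupling both sides reduce to the Born value $2W/3$. Note also that $r>0$, because $r=0$ would give $Q=1/2$ in Eq.~(\ref{eq:FB}) and $Q=0$ in Eq.~(\ref{eq:flow}).

\subsection{Application to $\rho$-meson emission}

Here $B=0$, so that $r=1-2Q$. Equation (\ref{eq:flow}) becomes $Q\le\frac23\Lambda(1-2Q)$, which is the upper bound in Eq.~(\ref{eq:rho}). With $Q<1/2$ and $D=3$, Eq.~(\ref{eq:r}) gives $9r^2(W-1)\le W$, which is the lower bound.

For $W\to\infty$ the allowed interval tends to $[1/3,1/2]$. The Appendix shows that neither end can be improved. The value $1/3$ is approached when all mesons have the same $\omega$, and $1/2$ when there are many widely separated values of $\omega$.

The spectrum of Ref.~\cite{KKT}, with $g=6$, beam energy 15 GeV and $\theta_0=10^\circ$, integrates to $W_\rho\approx2.35$ for one charge state. Then $W\approx7$ and $0.32\lesssim Q<0.5$. The renormalized one-meson probability of Ref.~\cite{KKT} is $W_\rho e^{-W_\rho}\approx0.22$, and it vanishes at high energy, whereas $Q$ does not. This is a comparison within the recoilless approximation. The bound $\av N>19$ shows that a realistic calculation with these parameters would have to include recoil.

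\subsection{Application to pion emission}

For pions $\Gamma$ can run backward, and $F-B$ has no evident sign. Let us first bound $B$. Insert in Eq.~(\ref{eq:one}) the projectors on a neutron and on a proton with spin down. The probabilities are $B+C/4$ and $C/4$. The spin-down part of $\Psi$ has isospin $1/2$, so its neutron content is at most twice its proton content. Hence $C\ge4B$, or $F+5B\le1$, that is
\be
3r+2(2Q-1)\le1 .
\label{eq:B}
\ee
In particular $Q\ge1/2$ implies $r\le1/3$. By Eq.~(\ref{eq:flow}) this is impossible for $\Lambda<9/4$.

We now show, in three steps, that $F$ and $B$ almost cancel when $W$ is large. The first step uses loop erasure \cite{Lawler} to cancel signs, an idea familiar from Fomin's identity for random walks \cite{Fomin}. We work on the interval $[0,L]$.

{\it Reversal of excursions.} Regard each chord as a vertex where four ends meet. The path $\Gamma$ passes through it at most twice. Follow $\Gamma$ from its initial end. On arriving at a chord through which $\Gamma$ will pass again, skip the part between the two passages and continue from the second one. We call the skipped part an excursion, and this chord its base. What remains of $\Gamma$ is the backbone $\gamma$.

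Suppose that a point $u$ lies on an excursion, and reverse the direction of this excursion. At the chords inside it the same ends remain joined, so only the type of the base changes. The three types have equal densities and the closed loops are untouched, so the weight is the same. At each point of $\gamma$ the set of passages still to come is unchanged. The backbone and the bases are therefore also unchanged, and a second reversal restores the configuration.

Thus the excursions contribute equally to the forward and backward probabilities $F(u)$ and $B(u)$, and
\be
|F(u)-B(u)|\le{\rm Prob}(u\in\gamma).
\label{eq:rev}
\ee

{\it Addition of chords.} Take a configuration with $u\in\gamma$. Consider the pairs $(s,t)$ of points of $\gamma$ such that $s$ precedes $u$ and $t$ follows $u$ in the order of $\gamma$. Set
\be
G(u)=2\int_{\rm such\ pairs}ds\,dt\,K(t-s).
\ee
Add $n\ge1$ chords of type $I$ on such pairs. They do not change any curve. Let $(s_1,t_1)$ be the added chord whose first endpoint comes earliest along $\gamma$. For this chord we also allow a second choice, namely the type which reverses the part of $\Gamma$ between $s_1$ and $t_1$. With either choice the closed loops are unchanged and $u$ stays on $\Gamma$.

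The new backbone follows $\gamma$ up to $s_1$ and then skips to the second passage through this chord. So $u$ lies on an excursion with base $(s_1,t_1)$. Deleting this chord leaves a configuration of the same kind with $n-1$ added chords. The original configuration is therefore recovered by a fixed rule: delete the base of the excursion which contains $u$, and repeat until $u$ is on the backbone.

Consequently no configuration is produced twice. The $n$ added chords have total weight $2G^n/n!$ relative to the original configuration. Summing over $n$ and including the original one, we find
\be
F(u)+B(u)\ge\EE\left[{\bf 1}_{u\in\gamma}\left(2e^{G(u)}-1\right)\right].
\label{eq:add}
\ee

{\it Lower bound on $G$.} Let $\delta(s,t)$ be the length of the part of $\gamma$ between $s$ and $t$, counting only segments of the nucleon line. Then
\be
\int_\gamma du\,G(u)=2\int_{\{s,t\}\subset\gamma}ds\,dt\,K(t-s)\,\delta(s,t),
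\label{eq:G1}
\ee
where each unordered pair is counted once. The kernel is convex, and
\be
K(t)=\int_0^\infty dh\,K''(h)\,(h-|t|)_+,\qquad \int_0^\infty dh\,h^3K''(h)=6w .
\ee
The factor $(h-|t-s|)_+$ is the measure of the set of $z$ for which both $s$ and $t$ lie in the time window $[z,z+h]$.

Let $m_h(z)$ be the length of $\gamma$ inside this window. For two points in the window, $\delta(s,t)$ is at least the length of the part of $\gamma$ which lies both between them and inside the window. The integral of $\delta$ over these pairs is therefore at least $m_h^3/6$, and
\be
\int_\gamma du\,G(u)\ge\frac13\int_0^\infty dh\,K''(h)\int_{-h}^Ldz\,m_h(z)^3 .
\ee
Write $cL$ for the mean length of $\gamma$. Since $\EE\int dz\,m_h=hcL$, H\"older's inequality gives
\be
\bar G\equiv\frac1{cL}\,\EE\int_\gamma du\,G(u)
\ge\frac{c^2}3\int_0^\infty dh\,\frac{h^3K''(h)}{(1+h/L)^2}.
\label{eq:G2}
\ee
The last integral tends to $6w$ for $L\to\infty$.

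Let us now average Eqs.~(\ref{eq:rev}) and (\ref{eq:add}) over $u$. By the first, $c$ is at least the modulus of the mean of $F(u)-B(u)$. By the second and Jensen's inequality, the mean of $F(u)+B(u)$ is at least $c\,(2e^{\bar G}-1)$. With Eq.~(\ref{eq:G2}) inserted, this bound increases with $c$. For $L\to\infty$ the two means tend to $1-2Q$ and $r$, and we arrive at
\be
|1-2Q|\left[2e^{2w(1-2Q)^2}-1\right]\le r .
\label{eq:core}
\ee
Since $wr^2=W/9$, this can be written in terms of the physical coupling:
\be
|1-2Q|\le r\,y(W),\qquad\mbox{where}\quad y\left(2e^{2Wy^2/9}-1\right)=1 .
\label{eq:y}
\ee
To first order $1-2Q=1-12w$, $r=1-8w$ and $y=1-4w$, so that Eq.~(\ref{eq:y}) is an equality at this order.

Take $W>2$. At $y_0=\frac32\sqrt{\ln W/W}$ the left side of the equation for $y$ is $y_0(2\sqrt W-1)\ge\frac32\sqrt{\ln W}>1$. Hence $y(W)<y_0$. If $Q\le1/2$, Eq.~(\ref{eq:r}) with $D=9$ gives $r\le\frac13\sqrt{W/(W-2)}$. If $Q\ge1/2$, the same bound follows from $r\le1/3$. Inserting both estimates in Eq.~(\ref{eq:y}) proves the one-half law (\ref{eq:half}).

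For any $W$, Eqs.~(\ref{eq:B}) and (\ref{eq:y}) also give
\be
Q\le\frac12+\frac{y(W)}{6+4y(W)}\le\frac35 .
\label{eq:up}
\ee

These bounds are already restrictive at moderate $W$. Take the static pion spectrum, $\omega=(k^2+m^2)^{1/2}$, with the coupling $f_{\pi NN}^2/4\pi=0.08$ and a sharp cut at $\omega=6m$:
\be
W=\frac{3\times0.08}{\pi m^2}\int\frac{k^4dk}{\omega^3}\approx1.15,\qquad y(W)<0.76 .
\ee
If $Q\le0.28$, Eq.~(\ref{eq:y}) would give $\Lambda\le Wy^2/(1-2Q)^2<3.5$, and Eq.~(\ref{eq:flow}) would then give $Q>0.29$, a contradiction. With Eq.~(\ref{eq:up}) we conclude that $0.28<Q<0.59$. This excludes both the Born value $2W/3\approx0.76$ and the damped value $(2W/3)e^{-W}\approx0.24$.

\subsection{Inclusion of the $\Delta$ isobar}

Let us allow the quasi-real baryon to be a nucleon or a $\Delta$, with quark-model couplings and any mass difference $\epsilon\ge0$, as in the cloudy bag model \cite{TTM,DTA}. The baryon states are the symmetric states of three quarks, and $S_\lambda=\sum_q\sigma_i^q\tau_a^q$. Now $Q=\av{N_+-N_-}$ is the mean charge given to the pions. We define $r$ by $\langle\Psi_\nu|S_\lambda|\Psi_\mu\rangle=r(\sigma_i\tau_a)_{\nu\mu}$, so that again $W=9wr^2$.

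In the real basis of Section B the 16 states of the $\Delta$ are the traceless symmetric tensors, and the nucleon is
\be
\Omega_\mu\propto\sum_\nu\left(|\mu\nu\nu\rangle+|\nu\mu\nu\rangle+|\nu\nu\mu\rangle\right).
\label{eq:N3}
\ee
Let $Y_{qq'}=\sum_{\mu,\nu}|\mu\mu\rangle\langle\nu\nu|$ act on the quarks $q$ and $q'$. The sum $\sum_{q<q'}Y_{qq'}$ equals 6 on the nucleon and 0 on the $\Delta$. Up to a constant, the mass term is thus $-(\epsilon/6)\sum_{q<q'}Y_{qq'}$.

The expansion of Section B now has three parallel lines, and chords join any two points on them. The mass term adds equal-time connections of type $Y$ with the positive density $\epsilon/6$. At each end of the interval, a term of Eq.~(\ref{eq:N3}) joins two lines and leaves one open. All weights are positive, and there is again exactly one open path. Equation (\ref{eq:FB}) holds with $F$ and $B$ summed over the three lines.

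The state $\Psi$ exists as before. In the estimate of Eq.~(\ref{eq:pulln}) each $S_\lambda$ costs a factor of three. Arbitrary final quark indices cost a constant factor, because joining two final ends cannot lower the number of closed loops. So $P_0$ is bounded below uniformly in $L$, which is what the Appendix requires.

The three steps of Section E apply to $\Gamma$, with the new connections treated as fixed parts of the curves and never as bases. Lengths are summed over the three lines. Hence Eqs.~(\ref{eq:core}) and (\ref{eq:y}) hold unchanged.

The eigenvalues of $S\cdot\phi$ are at most three times larger than before, so the argument for Eq.~(\ref{eq:Nup}) gives $\av N\le27w+9/2$. The bound $\av N\ge3(W-Q)$ is unchanged. Finally $Q\le1$: for total isospin $1/2$, the smallest mean isospin projection of the baryon is $-1/2$, reached for a $\Delta$ with pions of isospin 2. Therefore $r^2(W-5/2)\le W$, and
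\be
\left|Q-\frac12\right|\le\frac34\sqrt{\frac{\ln W}{W-5/2}}\qquad (W>5/2),
\ee
for every spectrum and every $\epsilon\ge0$.

\section{Conclusions}

We have extended the QRE description of meson emission to any number of charged mesons. The probabilities in Eq.~(\ref{eq:cs}) add up to one, so no separate unitarization is needed. At large $W$ the mean multiplicity is asymptotically at least three times the Poisson value.

In Ref.~\cite{KKT} the observed proton fraction of about one half was compared with the Poisson survival factor, which takes this value for one particular coupling and cut. For pions we find that one half is the limit of the proton fraction at large $W$, uniformly over all spectra. For $\rho$-mesons with Dirac coupling, protons always remain the majority. The same bounds limit the fraction of an antiproton beam converted into antineutrons by this mechanism.

The results are exact for the Hamiltonian (\ref{eq:H}) and its extension to the $\Delta$. Their use for collisions rests on the factorization (\ref{eq:cs}) and on the neglect of recoil and of nonlinear meson couplings. Pions and Dirac-coupled $\rho$-mesons were treated separately, since our expansion is not positive for the two together. For pions without the $\Delta$, we have proved the strict inequality $Q<1/2$ only for $\Lambda<9/4$. We do not claim that the rate in Eq.~(\ref{eq:half}) is optimal.

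\section{Appendix}

{\it Existence of the physical nucleon.} We use the overlap criterion, as is done for the spin-boson model \cite{HHL}. Write $Z(L)=\int e^{-LE'}d\eta(E')$, where $\eta$ is the spectral measure of $\Omega_\mu$, and let $E$ be the lowest point of its support. At finite $L$, Eq.~(\ref{eq:excl}) states that $Z(L)^2/Z(2L)\ge e^{-\Lambda}$. For any $\kappa>0$ the Schwarz inequality gives
\[
Z(L)\le\sqrt{\eta([E,E+\kappa])\,Z(2L)}+e^{-L(E+\kappa)} .
\]
For $L\to\infty$ the last term is negligible compared with $\sqrt{Z(2L)}$. Letting then $\kappa\to0$, we get $\eta(\{E\})\ge e^{-\Lambda}$. Hence $e^{-L(H-E)}\Omega_\mu$ converges in norm to $\sqrt{P_0}\,\Psi_\mu$, with $P_0=\eta(\{E\})$. This also shows that $F(u)$ and $B(u)$ converge when $u$ is far from both ends.

Next let $\Phi=S_\lambda e^{-tH}\Omega_\mu$. By Eq.~(\ref{eq:loop}), $\langle\Phi|e^{-LH}|\Phi\rangle\le{\rm const}\cdot Z(L+2t)\le{\rm const}\cdot e^{-LE}$ for all $L$. So $\Phi$ contains only energies $H\ge E$, and the same is true of the limit $S_\lambda\Psi_\mu$. Dominated convergence in Eq.~(\ref{eq:pulln}) with $n=1$ then gives Eq.~(\ref{eq:pull}).

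{\it Optimality of $1/3$ and $1/2$ for $\rho$-mesons.} Take finitely many modes, so that the spectrum of $H$ is discrete. Its lowest level is the single doublet $\Psi_\mu$. To see this, add to each mode an isoscalar partner with the same $f$ and $\omega$, which is an independent displaced oscillator. In the charge basis the vertices are then positive multiples of $1\pm\tau_3$ and $\tau_1\pm i\tau_2$. The off-diagonal elements of $H$ between occupation-number states are nonpositive, and they connect all states with isospin projection $1/2$. By the Perron-Frobenius theorem the lowest such state is unique and overlaps the state without mesons. Every multiplet has a member with this projection, which proves the claim.

For one mode $H=\omega(N-\sqrt w\,\vec\tau\vec\phi)$. By isospin symmetry
\[
\Psi(\vec\phi)=\left(u+v\,\vec\tau\vec\phi/|\phi|\right)|p\rangle,\qquad Q=\frac23\int v^2d^3\phi,
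\]
with real radial functions $u$ and $v$. A coherent trial state gives $E\le-w\omega$. On the other hand, with $\zeta=2uv/(u^2+v^2)$,
\[
E/\omega\ge\av N-\sqrt{w\av{\zeta^2}(4\av N+6)}\ge-w\av{\zeta^2}-\tfrac32 .
\]
Thus $|\int(u^2-v^2)d^3\phi|\le\av{1-\zeta^2}^{1/2}\le\sqrt{3/(2w)}$. For $w\to\infty$ we obtain $Q\to1/3$, and the one-mode ratio $r=r_1(w)$ tends to $1/3$. Then $W\simeq\Lambda/9\to\infty$, so both bounds on $\av N$ in Eq.~(\ref{eq:mult}) are also asymptotically attained.

Now start from any finite set of modes with ratio $r$. Add a mode with frequency $\omega'\to0$ and fixed $w'=f'^2/\omega'^2$. On the scale $\omega'$ the old excited levels move to infinity, while the new interaction is infinitesimally bounded relative to the number operator of the new mode. In the limit only the old doublet remains, and $\vec\tau$ acts on it as $r\vec\tau$. The new ratio therefore tends to $r\,r_1(r^2w')$, which is close to $r/3$ for large $w'$. Widely separated modes were used in a similar way by Wilson \cite{Wilson}. Repeating this step makes $r$ arbitrarily small, and the last $w'$ can be chosen to make $W$ arbitrarily large. Hence $Q=(1-r)/2$ comes arbitrarily close to $1/2$.

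\end{document}
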